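\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dettwo}{{\det}_2}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\Large A Reflection Formula for the Density of States\\
in Three Dimensions\\
With Application to the Casimir Effect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

On a line, the change in the density of states caused by a scatterer can be
computed from its reflection probability. We prove the corresponding formula for
scalar waves in three dimensions, for a compact body with no symmetry. It involves
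$\log\det(1-R^\dagger R)$, where $R$ is the block of the scattering matrix that
throws a wave out of a cone. There is a non-negative correction term, which is
absent unless some beam is reflected with certainty. In its absence the Casimir
interaction of two bodies is an integral over reflection probabilities, with no
phase shifts and no anomaly. For repulsive potentials of any strength we bound the
Casimir energy by the differential cross-section, with the best possible constant.
The formula for the density of states extends to weak absorbing media, in their
window of transparency.

\newpage
\section{Introduction}

A sail is driven by the air that it turns aside. Light pushes on a mirror in the
same way: to find the pressure we count the photons that are deflected, and we need
not know anything about their phases.

The Casimir force \cite{Casimir} is often described as the radiation pressure of
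the vacuum. Yet the formulas used to compute it are not of this kind. The
Birman--Krein formula \cite{BK,Wirzba} gives the density of states through the
phase of the determinant of the scattering matrix. The multiple scattering formulas
for compact bodies \cite{KK,EGJK}, and their rigorous versions for obstacles and
dielectrics \cite{HSW,HS}, use amplitudes or boundary operators at imaginary
frequency.

Rajeev \cite{Rajeev} asked whether the probability of reflection would be enough,
and showed by a dispersion relation that it is so in one dimension. His formula in
three dimensions has three terms. One is an integral of the total cross-section.
Another is the phase of a modified determinant of the whole scattering matrix. The
third, which he called an anomaly, is the integral of the potential. Thus the
phases remain. The difficulty is that there is no longer a single transmission
amplitude to which a dispersion relation could be applied. Also, transmission
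amplitudes can vanish once there are several channels, and then their phase no
longer follows the density of states \cite{TB}. Causality sum rules for
multichannel determinants are known \cite{Han}, but these bound the attenuation of
a wave and do not count states.

In this paper we remove the phases. Choose an axis, and call a wave `transmitted'
if it goes forward with transverse momentum less than $\sqrt\mu$. Let $R(s,\mu)$ be
the operator that scatters out of this cone at wave-number $\sqrt{s^2+\mu}$. With
$H=-\nabla^2+V$, and a bar denoting the difference from the free value, we prove
that
\beq
\overline{\tr}\,(\mu-H)_+^{1/2}+\frac{\mu}{16\pi}\int V d^3x
=-\frac1{2\pi}\int_0^\infty\log\det(1-R^\dagger R)\,ds+B(\mu)
\label{intro}
\eeq
for every bounded real potential of compact support. Here $B(\mu)\geq0$ is a finite
sum over transmission zeros. It vanishes for all large $\mu$, and it vanishes for
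every $\mu$ if no beam is totally reflected. An Abel transform then gives the
density of states. The term $\int V$ cancels from the interaction of two bodies;
for $V\geq0$ it is in any case fixed by the cross-section.

Our tools come from inverse scattering. The model for (\ref{intro}) is the first
trace identity of Zakharov and Faddeev \cite{ZF}, which Laptev and Weidl \cite{LW}
used for matrix potentials on the line. The Green's function and determinant of
section 4.2 are Faddeev's, and so is their connection with truncations of the
scattering matrix \cite{Faddeev,Newton}. The zeros of this determinant are known as
exceptional points \cite{KN}. Decay estimates like the second one in Lemma 3 are
also known \cite{SU,Weder}; we give a short proof with an explicit constant. What
is new, as far as we know, is the sum rule (\ref{intro}) and the consequences drawn
from it in section 5.

We treat only scalar waves. Our reflection probabilities are the eigenvalues of
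$R^\dagger R$, so measuring them requires coherent beams; only the bound in section
5.2 is expressed through the differential cross-section alone. For a strong
scatterer we have no closed formula for $B(\mu)$ in a bounded range of $\mu$,
although the reflection probabilities do determine it. Sections 2 and 3 review what
we need. A reader who knows this material can begin with section 4.

\section{Scattering of Light}

In the scalar model of optics, a wave in a medium of dielectric constant $\epsilon$
satisfies
\beq
-\nabla^2\psi+V\psi=k^2\psi,\qquad V=k^2(1-\epsilon).
\eeq
Until section 5.3 we take $V$ to be real and independent of $k$, as in a
collisionless plasma. This is forced on us if $V$ is bounded, causal and free of
absorption: a bounded analytic function in the upper half plane with real boundary
values is a constant. We assume that $V$ is measurable, that $|V|\leq v$, and that
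it vanishes outside a compact set $\Omega$ of diameter $L$. It may have either
sign, and bound states are allowed.

Let $G_0(k)$ be the operator on $L^2(\Omega)$ with kernel
$e^{ik|x-y|}/4\pi|x-y|$. It is Hilbert--Schmidt, so we can form
\beq
D(k)=\dettwo[1+G_0(k)V],\qquad \dettwo(1+X)=\det[(1+X)e^{-X}].
\eeq
(This determinant is called $\det_1$ in \cite{Rajeev}.) It vanishes precisely when
$1+X$ is not invertible \cite{Simon}. We use the following standard facts
\cite{Yafaev,IK}.

The function $D$ is entire, $D(-\bar k)=\overline{D(k)}$, and $D(k)\to1$ uniformly
as $|k|\to\infty$ with $\Im k\geq0$. Its only zeros in $\Im k\geq 0$ are the
finitely many points $i\kappa_j$, where $-\kappa_j^2<0$ are the bound state
energies, and possibly $k=0$. Define $\log D$ in the first quadrant by continuation
from infinity, and put
\beq
\xi_2(E)=\frac1\pi\arg D(\sqrt{E+i0}),\qquad
\xi(E)=\xi_2(E)+\frac{\sqrt{E_+}}{4\pi^2}\int V d^3x .
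\label{xi}
\eeq
Then $\xi$ is Krein's spectral shift function: for smooth, rapidly decreasing
$\phi$,
\beq
\overline{\tr}\,\phi(H)\equiv\tr[\phi(H)-\phi(-\nabla^2)]
=\int\phi'(E)\xi(E)\,dE,\qquad \det S(k)=e^{-2\pi i\xi(k^2)}.
\label{krein}
\eeq
For $E<0$, $-\xi(E)$ is the number of bound states below $E$. For $k>0$ the change
in the density of states is $\rho(k)=-d\xi(k^2)/dk$.

The quantity that we will compute is
\beq
W(\mu)=-\frac12\int_{-\infty}^\mu\frac{\xi_2(E)}{\sqrt{\mu-E}}\,dE .
\label{W}
\eeq
For $\mu>0$ this is the left side of (\ref{intro}), with the trace of
$(\mu-H)_+^{1/2}$ understood as the integral in (\ref{krein}).

\section{Waves in $1+1$ Dimensions}

It helps to put the one dimensional result first into a form that can be
generalized. Instead of a Hilbert transform on a half plane, we use Cauchy's
theorem on the quadrant $Q=\{\Re s>0,\ \Im s>0\}$.

\head{Lemma 1} {\it Let $F$ be analytic in $Q$ and continuous on its closure,
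except at finitely many boundary points where it grows at most logarithmically.
Suppose $F(s)=ic/s+o(1/|s|)$ uniformly at infinity, with $c$ real. Then}
\beq
\lim_{\Lambda\to\infty}\left[\int_0^\Lambda\Re F(s)\,ds
+\int_0^\Lambda\Im F(iy)\,dy\right]=\frac{\pi c}{2}.
\eeq

\head{Proof:} Integrate $F$ around the quarter disc of radius $\Lambda$, indented
at the singular points. The indentations contribute nothing in the limit, and the
large arc contributes $ic\cdot i\pi/2+o(1)$. Take the real part. \done

Fix $\mu>0$ and set
\beq
k=\sqrt{s^2+\mu}. \label{k}
\eeq
This maps $Q$ into itself. As $s$ runs along the real axis the energy $E=k^2$ runs
from $\mu$ to $+\infty$; along the imaginary axis it runs from $\mu$ to $-\infty$.
On the line, the transmission amplitude $T(k)$ is analytic and non-zero in $Q$, its
argument is $-\pi\xi$, and $\log T\sim-\frac{i}{2k}\int Vdx$. So Lemma 1 gives
\beq
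\overline{\tr}\,(\mu-H)_+^{1/2}+\frac14\int V dx
=-\frac1{2\pi}\int_0^\infty\log\left[1-\big|R\big(\sqrt{s^2+\mu}\big)\big|^2\right]ds .
\eeq
At $\mu=0$ this is the identity of \cite{ZF}. The states below $\mu$ are counted by
the reflection above $\mu$. We therefore need to find, in three dimensions, an
analytic function whose modulus is a probability for $E>\mu$ and whose phase counts
states for $E<\mu$.

\section{Waves in $3+1$ Dimensions}

For $k>0$ define $\Gamma:L^2(\Omega)\to L^2(S^2)$ by
\beq
(\Gamma u)({\bf n})=\sqrt{\frac{k}{8\pi^2}}\int e^{-ik{\bf n}\cdot x}u(x)\,d^3x,
\qquad\hbox{so that}\quad G_0-G_0^\dagger=i\Gamma^\dagger\Gamma .
\label{Gamma}
\eeq
The scattering matrix is the unitary operator
\beq
S=1-i\Gamma V(1+G_0V)^{-1}\Gamma^\dagger . \label{S}
\eeq
The kernel of $S-1$ is $\frac{ik}{2\pi}f(k,{\bf n},{\bf n}')$, where $f$ is the
amplitude for scattering from ${\bf n}$ to ${\bf n}'$. Since $\Gamma$ is
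Hilbert--Schmidt, $S-1$ is trace-class for a compact body.

Choose a unit vector ${\bf e}$, and write $x=(x_\perp,z)$ with $z={\bf e}\cdot x$.
For $s\geq0$ and $\mu>0$, with $k$ as in (\ref{k}), let
\beq
C=\{{\bf n}\in S^2:\ k\,{\bf n}\cdot{\bf e}>s\}.
\eeq
These are the forward directions in which the transverse momentum is less than
$\sqrt\mu$. Let $P$ be the projection onto $L^2(C)$, and define two operators on
this space,
\beq
T=PSP,\qquad R=(1-P)SP,\qquad T^\dagger T+R^\dagger R=1 .
\eeq
If a normalized beam $u$ arrives within the cone, $\|Ru\|^2$ is the probability
that it leaves outside the cone. The eigenvalues of $R^\dagger R$ are the
stationary values of this probability. Their sum is
\beq
\tr R^\dagger R=\frac{k^2}{4\pi^2}\int_{C}d{\bf n}\int_{S^2\setminus C}d{\bf n}'\,
|f(k,{\bf n},{\bf n}')|^2 . \label{trRR}
\eeq
We say that a beam is {\it totally reflected} if $\|Ru\|=\|u\|\neq0$. Such a beam
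exists exactly when $\det T=0$. Finally, let
\beq
I(\mu)=-\frac1{2\pi}\int_0^\infty\log\det(1-R^\dagger R)\,ds\ \geq0 .
\label{I}
\eeq

\subsection{A toy model: the point scatterer}

This example lies outside our class of potentials and is not used in the proofs,
but it shows what to expect. A point scatterer of scattering length $a$ has
$f=-a/(1+iak)$. Only the $s$-wave is scattered, and the cone covers a fraction
$(k-s)/2k$ of the sphere. Hence
\beq
\det T=1+i(k-s)f=\frac{1+ias}{1+iak},\qquad
I(\mu)=\frac12\left[\sqrt{\mu+a^{-2}}-\frac1{|a|}\right].
\eeq
The numerator is the Faddeev determinant of a point potential (compare
\cite{GN}). It is real for imaginary $s$, so there the phase of $\det T$ is carried
by the denominator, which counts the states.

For $a<0$ we have $\xi=-\frac1\pi\arctan|a|k$, and direct integration gives
$\overline{\tr}(\mu-H)_+^{1/2}=I(\mu)$. For $a>0$ we have $\xi=-1$ between the
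bound state energy $-a^{-2}$ and zero, and $\xi=-1+\frac1\pi\arctan ak$ above zero.
The trace is now $I(\mu)+1/a$. The extra term is the imaginary part of the zero
$s=i/a$, which has moved into the upper half plane.

\subsection{Infinite Determinants}

We now show that $\det T$ factors in the same way for any body. On $L^2(\Omega)$
the operator $M=i\Gamma^\dagger P\Gamma$ has the kernel $M(x-y)$, where
\begin{align}
M(x)&=\frac{i}{8\pi^2}\int_s^k dt\int_0^{2\pi}d\varphi\;
e^{itz+i\sqrt{k^2-t^2}\,(x_1\cos\varphi+x_2\sin\varphi)}\nonumber\\
&=\frac{i}{4\pi}\int_s^k e^{itz}J_0\big(|x_\perp|\sqrt{k^2-t^2}\big)\,dt .
\label{M}
\end{align}
This makes sense for complex $s$ and $k$, with $t$ on the straight segment between
them. The first line displays $M$ as an integral of rank one operators. So it is
trace-class, and
\beq
\tr MV=\frac{i(k-s)}{4\pi}\int Vd^3x . \label{trM}
\eeq
Faddeev's Green's function and determinant are
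\beq
G=G_0(k)-M,\qquad \Delta(s,\mu)=\dettwo(1+GV),\qquad k^2=s^2+\mu .
\eeq

\head{Lemma 2} {\it $\Delta$ is entire in $s$ and $\mu$, and $\Delta(s,0)=D(s)$.
For real $\mu$, $\Delta(-\bar s,\mu)=\overline{\Delta(s,\mu)}$. For $s\geq0$ and
$\mu>0$,}
\beq
\det T=\frac{\Delta(s,\mu)}{D(k)}\exp\left[-\frac{i(k-s)}{4\pi}\int Vd^3x\right].
\label{factor}
\eeq

\head{Proof:} Let $r=|x|$, and abbreviate the Bessel function in (\ref{M}) by
$J_0$; it is entire in $k^2-t^2$. Integrating a plane wave over the whole sphere
gives $\int_{-k}^ke^{itz}J_0\,dt=2\sin(kr)/r$. Therefore
\beq
G(x)=\frac{\cos kr}{4\pi r}+\frac1{4\pi}\int_0^k\sin(tz)J_0\,dt
+\frac{i}{4\pi}\int_0^se^{itz}J_0\,dt .
\eeq
Each term is entire in $s$ and $k$, and even in $k$. So $G$ is an entire function
of $s$ and $\mu$ with Hilbert--Schmidt values, and $\Delta$ is entire. For real
$\mu$, replacing $s$ by $-\bar s$ turns this kernel into its complex conjugate. At
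$\mu=0$ we may take $k=s$, and then $M=0$.

Since $1+GV=[1-MV(1+G_0V)^{-1}](1+G_0V)$ and $M$ is trace-class, we have
\beq
\frac{\Delta}{D}=\det\left[1-MV(1+G_0V)^{-1}\right]e^{\tr MV}
\label{ratio}
\eeq
whenever $D(k)\neq0$. By (\ref{S}) and the identity $\det(1+XY)=\det(1+YX)$, the
determinant on the right is $\det T$. \done

To control the zeros of $\Delta$, consider the kernel $g(x)=e^{-isz}G(x)$. The
corresponding operator on $L^2(\Omega)$ is obtained from $G$ by conjugating with
$e^{-isz}$, which commutes with $V$. Hence $\Delta=\dettwo(1+gV)$.

\head{Lemma 3} {\it For $\mu\geq0$ and $\Im s\geq0$,}
\beq
|g(x)|\leq\frac{3}{4\pi|x|},\qquad
\|g\|_{L^2(\Omega)\to L^2(\Omega)}\leq\frac{4L}{|s+i\sqrt\mu|}. \label{bounds}
\eeq

\head{Proof:} First let $s>0$, so that $|g|=|G|$, $\|g\|=\|G\|$ and
$|s+i\sqrt\mu|=k$. In
\[
M(x)=\frac{ik}{8\pi^2}\int_Ce^{ik{\bf n}\cdot x}d{\bf n}
\]
use polar coordinates $u={\bf n}\cdot x/r$ and $\varphi$ about the direction of
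$x$. The cap $C$ is the section of a convex cone, so it meets each meridian in at
most one arc. The integral of $ke^{ikru}du$ over an interval is at most $2/r$ in
modulus. Thus $|M|\leq1/2\pi r$, which gives the first bound.

On $\Omega$ we may cut off the kernel of $G_0$ at $r=L$. The Fourier transform of
the cut off kernel, at momentum of length $p$, is
\[
\int_0^Le^{ikr}\frac{\sin pr}{p}\,dr
=\frac{e^{ikL}}{ik}\frac{\sin pL}{p}-\frac1{ik}\int_0^Le^{ikr}\cos pr\,dr .
\]
Hence $\|G_0\|\leq2L/k$. By (\ref{Gamma}), $\|\Gamma\|^2\leq2\|G_0\|$ and
\[
G=\tfrac12(G_0+G_0^\dagger)+\tfrac i2\Gamma^\dagger(1-2P)\Gamma .
\]
So $\|G\|\leq2\|G_0\|\leq4L/k$. Complex conjugation and continuity extend both
bounds to all real $s$.

Now let $s\in\overline Q$. As $k$ lies in the same quadrant and $(k-s)(k+s)=\mu$,
every $t$ on the segment from $s$ to $k$ satisfies
\beq
|t-s|,\ |t-k|\leq|k-s|\leq\min(\sqrt\mu,\ \mu/|s|),\qquad |k^2-t^2|\leq2\mu .
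\label{segment}
\eeq
Also $|e^{is(r-z)}|\leq1$. It follows from (\ref{M}) that $r|g(x)|$ is bounded for
$x$ in any bounded set, uniformly in $s\in\overline Q$. By symmetry this holds in
the whole upper half plane. So $g(x)$, and the matrix elements of
$(s+i\sqrt\mu)g$, are analytic there and grow at most linearly. By the
Phragm\'en--Lindel\"of principle they obey the same bounds as on the real axis.
\done

\head{Lemma 4} {\it For fixed $\mu>0$, $\Delta(s,\mu)/D(k)=1+O(|s|^{-2})$ uniformly
as $s\to\infty$ in $\overline Q$.}

\head{Proof:} Conjugate the operators in (\ref{ratio}) with $e^{-ikz}$. Then $G_0$
becomes the operator $g$ with parameters $(k,0)$, whose norm is at most $4L/|k|$.
By (\ref{segment}), the rank one operators in (\ref{M}) become uniformly bounded,
and they are integrated over a segment of length at most $\mu/|s|$. So the
conjugated $M$ has trace norm $O(1/|s|)$. The determinant in (\ref{ratio}) is
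therefore $\det(1+X)$, where $X$ has trace norm $O(1/|s|)$ and
$\tr X=-\tr MV+O(|s|^{-2})$. Its logarithm is $\tr X+O(|s|^{-2})$, and the leading
term cancels against $\tr MV$. \done

\section{A Dispersion Relation}

By Lemma 3, the zeros of $\Delta(\cdot,\mu)$ in the closed upper half plane satisfy
\beq
|s+i\sqrt\mu|\leq4Lv . \label{disc}
\eeq
As $\Delta$ is entire, there are finitely many of them. Let $s_j$ be those with
$\Im s_j>0$, repeated according to multiplicity, and put
\beq
B(\mu)=\sum_j\Im s_j\ \geq0 .
\eeq

\head{Theorem 1} {\it For every bounded real $V$ of compact support, every axis
${\bf e}$ and every $\mu>0$, the integral $I(\mu)$ is finite and
\beq
W(\mu)=I(\mu)+B(\mu). \label{main}
\eeq
Moreover $B(\mu)=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sqrt\mu>4Lv$;
\item[(b)] $\sup_x\int|V(y)|\,|x-y|^{-1}d^3y<4\pi/3$;
\item[(c)] no beam is totally reflected at any $(s,\mu')$ with $s\geq0$,
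$\mu'\geq\mu$;
\item[(d)] $V\geq0$, and no beam is totally reflected at any $(s,\mu')$ with
$s\geq0$, $0<\mu'\leq\mu$.
\end{enumerate}
Condition (b) excludes total reflection altogether. For any $V\geq0$, condition
(d) holds for all sufficiently small $\mu$.}

\head{Proof:} By Lemma 2 the set of $s_j$ is invariant under $s\mapsto-\bar s$. So
the Blaschke product
\[
b(s)=\prod_j\frac{s-s_j}{s-\bar s_j}
=1-\frac{2iB(\mu)}{s}+O(|s|^{-2})
\]
is real on the imaginary axis. It has modulus one on the real axis. The quotient
$\Delta/b$ has no zeros in the open upper half plane, and by Lemma 4 it tends to
one at infinity in $\overline Q$. On the positive imaginary axis it is real, and
therefore positive. Define
\[
F(s)=\log\frac{\Delta(s,\mu)}{b(s)}-\log D\big(\sqrt{s^2+\mu}\big),
\]
with both logarithms vanishing at infinity.

This function is analytic in $Q$. On the boundary it has at most finitely many
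logarithmic singularities, at the real zeros of $\Delta$ and at the zeros of $D$.
By Lemma 4, $F=2iB(\mu)/s+O(|s|^{-2})$. By (\ref{factor}) and (\ref{xi}), for
$s,y>0$,
\[
\Re F(s)=\log|\det T|=\tfrac12\log\det(1-R^\dagger R),\qquad
\Im F(iy)=-\pi\xi_2(\mu-y^2).
\]
Both are integrable, and their integrals are $-\pi I(\mu)$ and $\pi W(\mu)$. Lemma
1 with $c=2B(\mu)$ now gives (\ref{main}).

Case (a) follows from (\ref{disc}), since $|s+i\sqrt\mu|\geq\sqrt\mu$.

In case (b), suppose that $\Delta=0$ with $\Im s\geq0$. Then $u=-gVu$ for some
non-zero $u\in L^2(\Omega)$. The kernel is square integrable, uniformly in $x$, so
$u$ is bounded. The first bound of (\ref{bounds}) then gives $\sup|u|<\sup|u|$,
which is impossible. In particular there are no real zeros, and hence no total
reflection.

For (c) and (d), note that (\ref{disc}) confines the zeros to the half disc
$|s|\leq4Lv$ for every $\mu'\geq0$. By the argument principle, their number can
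change with $\mu'$ only when $\Delta$ has a real zero. For $\mu'>0$ this means, by
Lemma 2, that a beam is totally reflected. In case (c) we start from large $\mu'$,
where there are no zeros by (a). In case (d) we start from $\mu'=0$, where
$\Delta=D$. For $V\geq0$ there are no bound states, and $D(0)\neq0$ because
$\sqrt V G_0(0)\sqrt V\geq0$. So $D$ has no zeros in the closed half disc. By
continuity neither has $\Delta$ for small $\mu'$, which also proves the last
assertion. \done

Since $W$ does not refer to an axis, $I(\mu)$ has the same value for all axes for
which $B(\mu)=0$, however unsymmetrical the body may be.

\subsection{The Density of States in Terms of Reflection Probabilities}

Suppose that no beam is totally reflected. Then $B\equiv0$. There are no bound
states either, since a zero of $\Delta(s,0)=D(s)$ in the upper half plane would
persist for small $\mu$. From (\ref{W}),
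\beq
\int_0^E\frac{W(\mu)}{\sqrt{E-\mu}}\,d\mu=-\frac\pi2\int_0^E\xi_2(E')\,dE' .
\label{abel}
\eeq
Differentiating, we find for all $E>0$ that
\beq
\boxed{\ \xi(E)=\frac{\sqrt E}{4\pi^2}\int Vd^3x
+\frac1{\pi^2}\frac{d}{dE}\int_0^E\frac{d\mu}{\sqrt{E-\mu}}
\int_0^\infty ds\,\log\det(1-R^\dagger R).\ }
\label{dos}
\eeq
This is the three dimensional counterpart of the reflection formula on the line.

For $V\geq0$ of arbitrary strength, (\ref{dos}) still holds at low energy, by (d).
At higher energy the reflection probabilities determine $\xi_2$ in a less direct
way. Indeed, for any $V$ the function $\xi_2(k^2)$ on $k>0$ extends real
analytically to $k=0$, because $D$ is entire and has no positive zeros. Therefore
\[
W(\mu)=-\frac12\int_{-\infty}^0\frac{\xi_2(E)\,dE}{\sqrt{\mu-E}}
-\sqrt\mu\int_0^1\frac{\xi_2(\mu u^2)\,u\,du}{\sqrt{1-u^2}}
\]
is real analytic for $\mu>0$. By (a), it is the analytic continuation of $I(\mu)$
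from $\mu>(4Lv)^2$. This fixes $B=W-I$, and for $V\geq0$ it fixes $\xi_2$ through
(\ref{abel}).

The first term of (\ref{dos}) is the anomaly of \cite{Rajeev}. For $V\geq0$ it is
not independent information. Let $\sigma(k)$ be the total cross-section for
incidence along ${\bf e}$; by (\ref{trRR}) it is the limit of
$(4\pi/\mu)\tr R^\dagger R$ as $\mu\to0$. Khuri's forward dispersion relation
\cite{Khuri}, at zero energy and in the absence of bound states, states that the
scattering length is $a=\frac1{4\pi}\int Vd^3x-\frac1{2\pi^2}\int_0^\infty\sigma\,dk$.
For $V\geq0$ we have $a\geq0$ and $\sigma(0)=4\pi a^2$. So
\beq
\int Vd^3x=\sqrt{4\pi\sigma(0)}+\frac2\pi\int_0^\infty\sigma(k)\,dk ,
\eeq
and the right side of (\ref{dos}) consists of probabilities only.

Theorem 1 also gives an inequality that needs no hypothesis on total reflection.
Since $B\geq0$ and $-\log(1-x)\geq x$, every potential in our class satisfies
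\beq
W(\mu)\geq I(\mu)\geq\frac1{2\pi}\int_0^\infty\tr R^\dagger R\,ds\geq0 .
\label{ineq}
\eeq
Koplienko's function $-\int_{-\infty}^\mu\xi_2\,dE$ is known to be non-negative,
because the trace of a convex function of an operator is convex \cite{Kop,GPS}. Up
to a positive constant, $W$ is its derivative of order one half. So (\ref{ineq}) is
a stronger statement, and it is out of reach of that argument, as $(\mu-E)_+^{1/2}$
is not convex.

\subsection{Application to Casimir Energy}

Let $V\geq0$. With imaginary frequencies cut off at $\Lambda$, the Casimir energy
is
\beq
{\cal E}_\Lambda=\frac1{2\pi}\int_0^\Lambda\log D(i\kappa)\,d\kappa .
\eeq
The modified determinant omits the term linear in $V$, which does not depend on
where the bodies are placed. If $V=V_1+V_2$ describes two bodies with disjoint
supports, their interaction energy is the convergent integral \cite{KK}
\beq
{\cal E}_{\rm int}=\frac1{2\pi}\int_0^\infty
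\log\frac{D(i\kappa)}{D_1(i\kappa)D_2(i\kappa)}\,d\kappa . \label{Eint}
\eeq
Here and below, the labels $1,2$ on $D$, $R$ and $B$ refer to each body by itself.

\head{Theorem 2} {\it Let $V\geq0$ and
$w_\Lambda(\mu)=\Lambda/\big(\mu\sqrt{\mu+\Lambda^2}\big)$. Then
\beq
{\cal E}_\Lambda=-\frac1{2\pi}\int_0^\infty w_\Lambda(\mu)\,[I(\mu)+B(\mu)]\,d\mu .
\label{ELambda}
\eeq
For two bodies,
\begin{align}
{\cal E}_{\rm int}={}&\lim_{\Lambda\to\infty}\frac1{4\pi^2}
\int_0^\infty\! d\mu\,w_\Lambda(\mu)\int_0^\infty\! ds\,
\log\frac{\det(1-R^\dagger R)}{\det(1-R_1^\dagger R_1)\det(1-R_2^\dagger R_2)}
\nonumber\\
&-\frac1{2\pi}\int_0^\infty(B-B_1-B_2)\frac{d\mu}{\mu}. \label{two}
\end{align}
The last integrand has compact support in $(0,\infty)$. It vanishes if neither the
pair nor either body alone totally reflects a beam.}

\head{Proof:} For large real $k$ the norm of $G_0V$ is $O(1/k)$, while its
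Hilbert--Schmidt norm is constant. Hence $\log D=-\frac12\tr(G_0V)^2+O(1/k)$. Also
\beq
\tr(G_0V)^2=\int_0^Lh(r)e^{2ikr}dr,\qquad
h(r)=\frac1{16\pi^2}\int d{\bf n}\int V(x)V(x+r{\bf n})\,d^3x ,
\label{h}
\eeq
with $h$ continuous. So $\xi_2(k^2)$ is square integrable in $k$, and
$\xi_2(E)/(1+E)$ is integrable in $E$.

The function $\log D(\sqrt E)$ is analytic off the positive axis, is continuous up
to it from either side, and vanishes at infinity. Cauchy's formula and Fubini's
theorem give
\beq
\log D(i\kappa)=\int_0^\infty\frac{\xi_2(E)}{E+\kappa^2}\,dE
=-\int_0^\infty\frac{W(\mu)}{(\mu+\kappa^2)^{3/2}}\,d\mu ,
\eeq
where we used
$\int_E^\infty(\mu-E)^{-1/2}(\mu+\kappa^2)^{-3/2}d\mu=2/(E+\kappa^2)$. As
$W\geq0$, we may integrate over $0<\kappa<\Lambda$ under the integral sign. With
Theorem 1 this gives (\ref{ELambda}).

Subtracting the same formula for each body and letting $\Lambda\to\infty$ gives
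(\ref{two}). For the last term, $B$ has compact support in $(0,\infty)$ by (a) and
(d), and it is bounded because $B\leq W$. \done

Thus, in the absence of total reflection, the Casimir interaction is the amount by
which the logarithms of the transmission probabilities fail to add. The potential
itself has dropped out.

An estimate by the total cross-section was proposed in \cite{Rajeev}. It requires
small phase shifts: an eigenvalue $e^{i\alpha}$ of $S$ contributes
$\alpha-\sin\alpha$ to the phase being estimated, but only $1-\cos\alpha$ to the
estimate. The following bound is one-sided, but it holds at any strength, whether
or not there is total reflection.

\head{Theorem 3} {\it For every bounded $V\geq0$ of compact support and every
$\Lambda>0$,
\beq
{\cal E}_\Lambda\leq-\frac1{16\pi^4}\int_0^\infty
\frac{\Lambda\,k^2\,dk}{\sqrt{k^2+\Lambda^2}}
\iint|f(k,{\bf n},{\bf n}')|^2\log\left(1+\sin\frac\theta2\right)
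d{\bf n}\,d{\bf n}' , \label{cross}
\eeq
where $\theta$ is the angle between ${\bf n}$ and ${\bf n}'$. The constant
$1/16\pi^4$ cannot be increased.}

\head{Proof:} Insert (\ref{ineq}) and (\ref{trRR}) into (\ref{ELambda}). Change
variables from $(\mu,s)$ to $k$ and $c=s/k\in(0,1)$. Since $\mu\leq k^2$,
\[
w_\Lambda(\mu)\,d\mu\,ds\geq\frac{\Lambda}{\sqrt{k^2+\Lambda^2}}\,
\frac{2\,dk\,dc}{1-c^2}.
\]
The resulting inequality holds for every axis, so we can average it over
${\bf e}$. If $p(c)$ is the fraction of axes for which
${\bf n}\cdot{\bf e}>c>{\bf n}'\cdot{\bf e}$, we get
\beq
-{\cal E}_\Lambda\geq\frac1{8\pi^4}\int_0^\infty
\frac{\Lambda\,k^2\,dk}{\sqrt{k^2+\Lambda^2}}
\iint|f|^2\left[\int_0^1\frac{p(c)\,dc}{1-c^2}\right]d{\bf n}\,d{\bf n}' .
\eeq

It remains to compute the bracket. Reversing ${\bf e}$, and reflecting in the plane
that exchanges ${\bf n}$ with ${\bf n}'$, shows that $p$ is even. Let ${\bf m}$ be
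the unit vector along ${\bf n}-{\bf n}'$, so that
${\bf n}\cdot{\bf m}=-{\bf n}'\cdot{\bf m}=\sin(\theta/2)$. Then
\[
\int_0^1\frac{p(c)\,dc}{1-c^2}=\frac1{8\pi}\int_{{\bf m}\cdot{\bf e}>0}
[\artanh({\bf n}\cdot{\bf e})-\artanh({\bf n}'\cdot{\bf e})]\,d{\bf e}
=\frac{\Phi(\sin(\theta/2))}{4\pi},
\]
where $\Phi({\bf n}\cdot{\bf m})=\int_{{\bf m}\cdot{\bf e}>0}
\artanh({\bf n}\cdot{\bf e})\,d{\bf e}$ is an odd continuous function. The
Laplacian on the sphere of $\artanh({\bf n}\cdot{\bf e})$ is
$-2\pi(\delta_{\bf e}-\delta_{-{\bf e}})$. Hence $[(1-u^2)\Phi'(u)]'=-2\pi$ for
$0<u<1$. The solution that is bounded at $u=1$ and vanishes at $u=0$ is
$2\pi\log(1+u)$. This proves (\ref{cross}).

To see that the constant is best, replace a non-zero $V$ by $\lambda V$, divide by
$\lambda^2$ and let $\lambda\to0$. By (\ref{h}), in which
$h(0)=\frac1{4\pi}\int V^2d^3x$, the left side tends to
\[
-\frac1{4\pi}\int_0^\Lambda\tr(G_0(i\kappa)V)^2d\kappa
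\sim-\frac{\log\Lambda}{32\pi^2}\int V^2d^3x\qquad(\Lambda\to\infty).
\]
By Fatou's lemma the lower limit of the integral on the right is at least its value
in the Born approximation, $f=-\hat V(q)/4\pi$ with $q=k({\bf n}'-{\bf n})$. In
that approximation, by dominated convergence and Plancherel's theorem,
\begin{align*}
k^2\iint|f|^2\log\left(1+\sin\frac\theta2\right)d{\bf n}\,d{\bf n}'
&=\frac1{8\pi}\int_{|q|<2k}|\hat V(q)|^2\log\left(1+\frac{|q|}{2k}\right)
\frac{d^3q}{|q|}\\
&\sim\frac{\pi^2}{2k}\int V^2d^3x\qquad(k\to\infty).
\end{align*}
So that integral is asymptotic to $\frac{\pi^2}2\log\Lambda\int V^2d^3x$, and no
constant larger than $1/16\pi^4$ is possible. \done

The weight in (\ref{cross}) depends only on the fractional momentum transfer
$\sin(\theta/2)=|q|/2k$, and it vanishes in the forward direction, as the picture
of radiation pressure requires.

\subsection{Dispersion and Absorption}

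Finally, let the potential depend on $E=k^2$. We assume that $V(\cdot,E)$, as an
element of $L^\infty(\Omega)$, is analytic for $\Im E>0$ and continuous for
$\Im E\geq0$, and that it tends uniformly to a real limit $V_\infty$ as
$|E|\to\infty$. On the real axis we assume $\Im V\leq0$, with $\Im V=0$ below an
absorption edge $E_a>0$. We also assume condition (b) for each $E$ with
$\Im E\geq0$. An example is
\[
\epsilon(x,E)=1+\int_{E_a}^\infty\frac{\gamma(x,E')}{E'-E}\,dE' ,
\]
with $\gamma\geq0$ small, smooth and of compact support. In that case
$V_\infty=\int\gamma\,dE'$ is the square of the plasma frequency.

Define $S$, $T$, $D$ and $\Delta$ with the potential $V(\cdot,k^2)$. Above the edge
$S$ is a contraction, and the eigenvalues of $T^\dagger T$ are probabilities for
being neither deflected nor absorbed. Below the edge $S$ is unitary. There we
define $\xi(E)$ by (\ref{xi}) with the real potential $V(\cdot,E)$, so that
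$\det S=e^{-2\pi i\xi}$ as before.

\head{Theorem 4} {\it Under these assumptions, for $0<\mu<E_a$,
\beq
-\frac12\int_0^\mu\frac{\xi(E)\,dE}{\sqrt{\mu-E}}+\frac\mu{16\pi}\int V_\infty d^3x
=-\frac1{2\pi}\int_0^\infty\log\det T^\dagger T\,ds .
\eeq
Consequently (\ref{dos}) holds for $0<E<E_a$, with $V_\infty$ in place of $V$ and
$T^\dagger T$ in place of $1-R^\dagger R$.}

\head{Proof:} Formula (\ref{factor}), Lemma 4 and the argument for (b) did not use
the reality of $V$, and the constant in Lemma 4 depends on $V$ only through
$\sup|V|$. So $\Delta$ and $D$ are analytic for $s\in Q$, and continuous and
non-zero on $\overline Q$. This remains true for $\lambda V$ with
$0\leq\lambda\leq1$, and we define their logarithms by continuation from
$\lambda=0$. For each fixed real potential this is the branch of $\log D$ used in
(\ref{xi}). Since $V(\cdot,E)\to V_\infty$, we have $\log D\to0$ at infinity, by
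Lemma 3 with $\mu=0$ and the Riemann--Lebesgue lemma applied to (\ref{h}). By Lemma
4, $\log\Delta-\log D=O(|s|^{-2})$. Therefore
\[
F(s)=\log\Delta-\log D-\frac{i(k-s)}{4\pi}\int V(x,k^2)\,d^3x
\]
satisfies the hypotheses of Lemma 1, with $c=-\frac\mu{8\pi}\int V_\infty d^3x$.

On the real axis $\Re F=\log|\det T|\leq0$. At $s=iy$ the energy $E=\mu-y^2$ is
below the edge. The potential is real there, so $\log\Delta$ is real. Hence
$\Im F(iy)=-\pi\xi(E)$ if $E>0$, and $\Im F(iy)=0$ if $E<0$. Lemma 1 gives the
identity, and it is inverted as in (\ref{abel}). \done

So the density of states of such a body, at frequencies where it is transparent, is
fixed by its total oscillator strength and by the probabilities with which it
removes light from a cone.

\end{document}
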